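# Scattering and blow-up below the ground state for a system of quadratic derivative nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large solutions of the Colin–Colin system of laser–plasma interaction in the mass-critical, intercritical and energy-critical dimensions $d=2,3,4$. For radial data we show that the ground state is the sharp threshold between scattering and finite-time blow-up, under the coefficient conditions stated below. For $d=4$ the threshold is explicit, and invariance under one circle of rotations suffices for scattering. For $d=2,3$ we show that the symmetry assumption cannot be removed on an open set of coefficients. The case $d=2$ rests on a scale-invariant positive commutator estimate, which shows that minimal non-scattering solutions have finite energy on average.

## 1. Introduction

This paper concerns the Cauchy problem for
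$$
\begin{cases}(i\partial_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\ (i\partial_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\ (i\partial_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\end{cases}\qquad U(0)=U_0,\tag{1.1}
$$
where $\alpha,\beta,\gamma>0$, $U=(u,v,w)$, and $u,v,w:\mathbb R\times\mathbb R^d\to\mathbb C^d$. The model is due to M. Colin and T. Colin [CC]. The scaling
$$U(t,x)\mapsto\lambda^{-1}U(\lambda^{-2}t,\lambda^{-1}x)\tag{1.2}$$
singles out the regularity $s_c=d/2-1$. The flow conserves the masses $M_1=\|u\|_2^2+\|v\|_2^2$ and $M_2=\|u\|_2^2+\|w\|_2^2$, and the energy $H=K-2\Pi$, where
$$K=\alpha\|\nabla u\|_2^2+\beta\|\nabla v\|_2^2+\gamma\|\nabla w\|_2^2,\qquad \Pi=\operatorname{Re}\int(\nabla\cdot w)\,v\cdot\overline u\,dx .$$
These quantities reach the critical norm exactly when $d=2,3,4$. Our aim is to find how large a solution can be in these dimensions and still scatter.

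We first recall what is known for (1.1). Put $\theta=\alpha\beta\gamma(1/\alpha-1/\beta-1/\gamma)$. Hirayama [Hi] proved scattering for small data in $\dot H^{s_c}$ when $d\ge4$ and $\alpha\notin\{\beta,\gamma\}$, and when $d=2,3$ and $\theta>0$. He also obtained global existence for small $H^1$ data when $d\le 3$, and showed that the flow map is never $C^2$ if $\alpha=\gamma$. The local theory was sharpened in [HK, HKO2, HKO3]; see [KO] for its present state. Small radial data in $d=3$ scatter also when $\theta\le0$ [HKO1]. Hirayama and Ikeda [HI] constructed ground states and obtained global existence by variational methods. As far as we know, neither large-data scattering nor finite-time blow-up has been proved for (1.1).

For the power-type Schrödinger equation with radial data, the ground state was identified as the threshold by Kenig and Merle [KM], Holmer and Roudenko [HR], and Killip, Tao and Visan [KTV]. Analogues for quadratic systems without derivatives are in [IKN1, GMXZ, IN], and for the Zakharov system in [GNW, CN]. System (1.1) loses a derivative, and it has neither Galilean invariance nor the usual variance identity.

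We now state the results. We say that $U$ is *invariant* under $g\in O(d)$ if
$$u(gx)=u(x),\qquad v(gx)=v(x),\qquad w(gx)=gw(x),$$
and *radial* if this holds for all $g$. Solutions are the maximal ones given by Proposition 4.1. A solution *scatters* in a space if it is global and approaches solutions of the linear system in that space as $t\to\pm\infty$. It *blows up* if its lifespan is a bounded interval.

Fix any $\omega_1,\omega_2>0$ and let $M=\omega_1M_1+\omega_2M_2$. For $d=2,3$, the ground state $\Phi$ is the radial standing wave profile constructed in Lemma 5.1. For $d=4$ it is the stationary solution
$$\Phi=\big(\sqrt{\beta\gamma}\,\mathcal We_1,\ \sqrt{\alpha\gamma}\,\mathcal We_1,\ \sqrt{\alpha\beta}\,\nabla\Delta^{-1}\mathcal W^2\big),\qquad \mathcal W=(1+|x|^2/8)^{-1}.$$
Write $M_*,K_*,H_*$ for the values of $M,K,H$ at $\Phi$. For $d=4$ we have $H_*=\frac{32\pi^2}{3}\alpha\beta\gamma$ and $K_*=3H_*$.

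**Theorem 1.1.** *Let $d=4$, $\alpha\ne\gamma$, $U_0\in\dot H^1$ and $H(U_0)<H_*$.*

*(i) If $K(U_0)<K_*$ and $U_0$ is invariant under the rotations $x\mapsto e^{is}x$ of $\mathbb R^4=\mathbb C^2$, then $U$ scatters in $\dot H^1$. This includes radial data.*

*(ii) If $K(U_0)>K_*$ and $U_0\in H^1$ is radial, then $U$ blows up.*

**Theorem 1.2.** *Let $d=3$ and $\alpha\neq\gamma$. Let $U_0\in H^1$ be radial with $H(U_0)M(U_0)<H_*M_*$.*

*(i) If $K(U_0)M(U_0)<K_*M_*$, then $U$ scatters in $H^1$.*

*(ii) If $K(U_0)M(U_0)>K_*M_*$, then $U$ blows up.*

**Theorem 1.3.** *Let $d=2$ and $\theta>0$, and let $U_0\in L^2$ be radial.*

*(i) If $M(U_0)<M_*$, then $U$ scatters in $L^2$.*

*(ii) If $U_0\in H^1$ and $H(U_0)<0$, then $U$ blows up.*

*Remark 1.1.* The thresholds are sharp, since $\Phi$ neither scatters nor blows up. For $d=2,3$, the solution with data $\lambda\Phi$ scatters if $0<\lambda<1$ and blows up if $\lambda>1$. In particular $\Phi$ is strongly unstable.

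In dimensions two and three, symmetry is more than a convenience.

**Theorem 1.4.** *Let $d=2,3$ and $\varepsilon>0$, and fix coefficients with $\theta=0$. There is a Schwartz function $U_0$ with $\|U_0\|_{H^1}<\varepsilon$ and the following property. For all sufficiently close coefficients, every $H^1$ solution with data $U_0$ that conserves the masses, the momentum and the energy satisfies $\inf_t\Pi(U(t))>0$. If it is global and bounded in $H^1$, it does not scatter in $L^2$.*

For small $\varepsilon$ these data satisfy the size conditions in part (i) of Theorems 1.2 and 1.3.

*Remark 1.2.* The coefficient conditions are those of the critical small-data theory of [Hi, HKO1], except that we also allow $\alpha=\beta$ when $d=3,4$. We do not prove scattering for $d=2$ and $\theta\le0$, for $\alpha=\gamma$, or for $d=4$ without any symmetry. The blow-up argument works for all $d\ge2$ and all positive coefficients (Remark 9.1).

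The proofs have three ingredients. First, we refine the modulation argument of [Hi] by improved Strichartz estimates, which were first used for (1.1) in [HKO1]. The resulting trilinear estimate gains a power of the frequency ratio and a power of a weak norm.

Second, we reduce to minimal solutions as in [KM]. In the spirit of Bourgain [Bo], we remove one bubble at a time of concentration, so no profile decomposition is needed.

Third, for $d=2$ we use a bounded monotone function of the dilation generator, an idea from the linear theory of Mourre [Mo] and Soffer [So]. We combine it with a weighted estimate from [KTV] and a normal form [Sha] whose inputs are averaged in time (compare [CHN]). An invariant measure then replaces the three scenarios of [KTV].

For blow-up we use localized virial identities [OT] and a Riccati inequality, as in [BHL, IKN2]. In $d=2$ we adapt the mechanism found by Nguyen and Dinh [ND] for a system without derivatives.

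**Notation.** The numbers $N,\lambda,\Lambda$ are dyadic. Let $\chi$ be a smooth radial cutoff with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $\psi=\chi-\chi(2\,\cdot)$, and let $P_N$ and $P_{\le N}$ have symbols $\psi(\xi/N)$ and $\chi(\xi/N)$. For functions of $(t,x)$, $L^r$ means $L^r_{t,x}$ and $L^rL^q$ means $L^r_tL^q_x$.

Let $\Sigma=\operatorname{diag}(\alpha,\beta,\gamma)$, $S(t)=e^{it\Sigma\Delta}$ and $\mathcal D=\partial_t-i\Sigma\Delta$. We write (1.1) as $\mathcal DU=\mathcal N(U,U)$, with $\mathcal N$ symmetric and real-bilinear.

In Sections 2–8 we assume $d\in\{2,3,4\}$ and $\alpha\ne\gamma$, and also $\theta>0$ if $d=2$. All triples are *symmetric*: radial if $d=2,3$, and invariant under the circle of Theorem 1.1 if $d=4$.

Sections 2–4 contain the estimates and the local theory. Section 5 treats ground states and the virial identity, and Section 6 constructs minimal solutions. Scattering is proved in Sections 7 and 8. Section 9 contains the blow-up results and Theorem 1.4.

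## 2. Function spaces and Strichartz estimates

For an interval $I$ and $f:I\to L^2$, let
$$\|f\|_{V^2}=\sup_{t\in I}\|f(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_k\|S(-t_k)f(t_k)-S(-t_{k-1})f(t_{k-1})\|_2^2\Big)^{1/2}.$$
We use the following properties for right-continuous $f$.

* **(V1)** An estimate for free waves in $L^r_tE$, where $r>2$ and $E$ is a Banach function space, remains true for $f$ with $\|f\|_{V^2}$ in place of the norm of the data. This also holds within a closed $S(t)$-invariant subspace.
* **(V2)** Extend $f$ by zero and fix $\epsilon>0$. Let $Q^{\rm lo}$ be the smooth projection to modulations $\lesssim\epsilon$, and $Q^{\rm hi}=1-Q^{\rm lo}$. Both are bounded on $V^2$, and $\|Q^{\rm hi}f\|_{L^2}\lesssim\epsilon^{-1/2}\|f\|_{V^2}$.
* **(V3)** $\|\int_{t_0}^tS(t-s)F\,ds\|_{V^2}\lesssim\sup_{\|g\|_{V^2}\le1}|\int_I\langle F,g\rangle dt|$. The function $g$ may be given the symmetry and the frequency support of $F$.
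* **(V4)** $\|f(t)-S(s)f(t-s)\|_{L^2}\le s^{1/2}\|f\|_{V^2}$, the norm being taken over $t$ with $t,t-s\in I$.

For (V1) and (V2) see [HHK, Corollaries 2.6 and 2.18, Proposition 2.19]. Property (V3) follows by testing against step functions, and (V4) by summing over progressions of step $s$. For continuous $f$, the norm is continuous in the endpoints of $I$ [FV, Proposition 5.8].

A *weight* is a nondecreasing $m:2^{\mathbb Z}\to(0,\infty)$ with $m(2N)\le8m(N)$. Set
$$\|U\|_{X_m}^2=\sum_Nm(N)^2\|P_NU\|_{V^2}^2 .$$
We write $X^s$ when $m=N^s$. Let $X(I)$ be the Banach space of symmetric $U\in C(I;\dot H^{s_c})$ with finite $X^{s_c}$ norm. Further, let
$$Z=L^{d+2}(I\times\mathbb R^d),\qquad [U]=\sup_N\|P_NU\|_Z,\qquad\kappa(\phi)=\sup_NN^{-1}\|P_N\phi\|_\infty\lesssim\|\phi\|_{\dot H^{s_c}}.$$
Put $p=7/2$ if $d=2$ and $p=17/6$ if $d=3,4$. Let $a(r)=\frac d2-\frac{d+2}r$, and note that $a(p)<0$.

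**Lemma 2.1.** *If $f$ is symmetric and has frequency $\sim N$, then $\|f\|_{L^r}\lesssim N^{a(r)}\|f\|_{V^2}$ for $p\le r\le\infty$.*

*Proof.* By scaling, (V1) and Bernstein's inequality, it suffices to treat $N=1$, $r=p$ and $f=S(t)\phi$ with $\|\phi\|_2=1$.

For radial scalar data of frequency $\sim1$, the $L^p$ estimate holds whenever $p>\frac{4d+2}{2d-1}$ [Sh]. This covers $d=2,3$, because a radial $w$ is the gradient of a radial function.

Let $d=4$ and let $h$ be a scalar component of $f$. Write $h_\tau$ and $\phi_\tau$ for the Fourier restrictions to a dyadic cube $\tau$ of side $\rho\lesssim1$. The modulus $|\widehat\phi|$ is invariant under the circle, and $\tau$ has $\gtrsim1/\rho$ disjoint rotates. Hence $\|\phi_\tau\|_2^2\lesssim\rho$.

As in [TVV], write $h^2=\sum_\rho\sum_{\tau\sim\tau'}h_\tau h_{\tau'}$, where $\tau\sim\tau'$ are non-adjacent cubes with adjacent parents. Since $p/2>7/5$, Tao's bilinear theorem [Ta] gives
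$$\|h_\tau h_{\tau'}\|_{L^{p/2}}\lesssim\rho^{2a(p)}\|\phi_\tau\|_2\|\phi_{\tau'}\|_2 .$$
For fixed $\rho$, the doubles of the cubes $\tau+\tau'$ have bounded overlap. By interpolation between $L^1$ and $L^2$, these products therefore add in $\ell^{p/2}$. Thus
$$\|h\|_{L^p}^2\lesssim\sum_{\rho\lesssim1}\rho^{2a(p)}\Big(\sum_\tau\|\phi_\tau\|_2^p\Big)^{2/p}\lesssim\sum_{\rho\lesssim1}\rho^{2a(p)+1-2/p}=\sum_{\rho\lesssim1}\rho^{1/17}\lesssim 1.\qquad\square$$

Since $a(d+2)=s_c$, Littlewood–Paley theory and Hölder's inequality give
$$[U]\lesssim\|U\|_Z\lesssim\|U\|_X,\qquad [U]\lesssim\|U\|_X^{\frac p{d+2}}\sup_{t\in I}\kappa(U(t))^{1-\frac p{d+2}}.\tag{2.1}$$

## 3. Trilinear estimates

Let $f_1,f_2,f_3$ be $u$-, $v$- and $w$-components of symmetric triples, with frequencies $\sim N_1,N_2,N_3$. Put
$$\mathcal I=\Big|\int_I\int(\nabla\cdot f_3)\,f_2\cdot\overline{f_1}\,dx\,dt\Big|.$$
The associated resonance function is
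$$\Theta=\alpha|\xi_2+\xi_3|^2-\beta|\xi_2|^2-\gamma|\xi_3|^2 .$$
Since $\alpha\ne\gamma$, we have $|\Theta|\sim N_{\max}^2$ if $N_1\ll N_3$ or $N_2\ll N_3$. If $\theta>0$, then $\Theta$ is negative definite and $|\Theta|\sim N_{\max}^2$ always.

**Proposition 3.1.** *There are $\delta,\vartheta>0$ such that*
$$\mathcal I\lesssim N_{\min}^{s_c}\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\delta}\prod_j\|f_j\|_{V^2}.\tag{3.1}$$
*If $N_{\max}\le\Gamma N_{\min}$, then for each $j$,*
$$\mathcal I\le C_\Gamma\big(N_j^{s_c}\|f_j\|_{V^2}\big)^{1-\vartheta}\|f_j\|_Z^\vartheta\prod_{k\ne j}\|f_k\|_{V^2}.\tag{3.2}$$

*Proof.* Scale to $N_{\max}=1$ and put $L=N_{\min}$. Whenever $|\Theta|\sim1$, we insert $Q^{\rm lo}+Q^{\rm hi}$ with small $\epsilon$ in each factor. The term with three $Q^{\rm lo}$ vanishes, so we may assume that one factor carries $Q^{\rm hi}$.

We start with (3.2). For $d=3,4$, put all factors in $L^3$ and interpolate between $L^p$ and $Z$. For $d=2$, put the $Q^{\rm hi}$ factor in $L^{11/5}$ and the other two in $L^{11/3}$. Interpolate the former between $L^2$ and $Z=L^4$, and the latter between $L^p$ and $Z$. On bounded frequencies $Q^{\rm lo}$ has an integrable kernel, so both projections are bounded on $Z$. This proves (3.2), and hence (3.1) when $L\sim1$.

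Now let $L\ll1$, and suppose first that $|\Theta|\sim1$.

If a high-frequency factor carries $Q^{\rm hi}$, put it in $L^2$. Put the other high-frequency factor in $L^p$, and the low-frequency factor in $L^r$ with $1/r=1/2-1/p$. This gives $L^{a(r)}=L^{s_c-a(p)}$.

If the low-frequency factor carries $Q^{\rm hi}$, put the other two in $L^4L^q$ with $1/q=3/4-p/8$. This space lies between $L^p$ and $L^\infty L^2$. Put the low-frequency factor in $L^2L^{\tilde q}$ with $1/\tilde q=1-2/q$. By Bernstein's inequality and (V2), we obtain $L^{d(1-p/4)}=L^{s_c-pa(p)/2}$. Both exponents exceed $s_c$.

The only remaining case is $d=3,4$ and $N_3=L$. Put $f_1,f_2$ in $L^p$ and $\nabla\cdot f_3$ in $L^{17/5}$. This gives $L^{1+a(17/5)}=L^{s_c+(48-10d)/34}$. $\square$

For $t_0\in I$, define
$$B(U,U')(t)=\sum_{N_0,N_1,N_2}\int_{t_0}^tS(t-s)P_{N_0}\mathcal N(P_{N_1}U,P_{N_2}U')\,ds .$$

**Corollary 3.2.** *For every weight $m$ and every $\Gamma\ge1$,*
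$$\|B(U,U')\|_{X_m}\le C\Gamma^{-\delta}\big(\|U\|_{X_m}\|U'\|_X+\|U\|_X\|U'\|_{X_m}\big)+C_\Gamma\|U\|_X^{1-\vartheta}[U]^\vartheta\|U'\|_{X_m}.\tag{3.3}$$
*The first term bounds the part of the sum with $N_{\max}>\Gamma N_{\min}$.*

*Proof.* By (V3), each summand is controlled by integrals of the type $\mathcal I$. By symmetry consider $N_1\le N_2$. Then $m(N_0)\lesssim m(N_2)$ and $N_{\min}\le N_1$. So (3.1) bounds $m(N_0)$ times the $V^2$ norm of the summand by
$$(N_{\min}/N_{\max})^\delta\cdot N_1^{s_c}\|P_{N_1}U\|_{V^2}\cdot m(N_2)\|P_{N_2}U'\|_{V^2}.$$
Either $N_0\sim N_2$ or $N_1\sim N_2$. Young's inequality for sequences then gives the first term. When $N_{\max}\le\Gamma N_{\min}$, use (3.2), with the weak norm on $U$. $\square$

## 4. Local theory

A solution is a function that lies in $X(I)$ for each compact subinterval $I$ of its lifespan and satisfies $U=S(t-t_0)U(t_0)+B(U,U)$. By (3.3), for all $A,\varepsilon>0$ there is $\eta>0$ such that $\|U\|_X\le A$ and $[U]\le\eta$ imply
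$$\|B(U,U')\|_X\le\varepsilon\|U'\|_X,\qquad\|B(U,U)\|_{X_m}\le\varepsilon\|U\|_{X_m}.\tag{4.1}$$
By (2.1), any interval on which $\|U\|_X\le A$ splits into $C(A,\eta)$ intervals on which $[U]\le\eta$.

**Proposition 4.1.**

*(i) Each symmetric $\phi\in\dot H^{s_c}$ has a unique maximal solution, defined on an interval $(T_-,T_+)$. If $\phi$ is small, then $\|U\|_{X(\mathbb R)}\lesssim\|\phi\|_{\dot H^{s_c}}$. If $\|U\|_{X([0,T_+))}<\infty$, then $T_+=\infty$.*

*(ii) Let $\|\widetilde U\|_{X(I)}\le A$ and $\widetilde U=S(t-t_0)\phi+B(\widetilde U,\widetilde U)+e$, with $\|e\|_X$ small depending on $A$. Then the solution with $U(t_0)=\phi$ exists on $I$, and $\|U-\widetilde U\|_X\le C_A\|e\|_X$.*

*(iii) Let $U$ be a solution with $\sup_I\|U\|_{\dot H^{s_c}}\le A$. If $\|U\|_{Z(I)}\le L$, then $\|U\|_{X(I)}\le C(A,L)$. There is $\eta_0(A)>0$ such that $\sup_I\kappa(U)\le\eta_0$ implies $\|U\|_{X(I)}\lesssim A$.*

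*(iv) Let $0\le s\le3$ and $\|U\|_{X(I)}\le A$. Then $\|U\|_{X^s(I)}\le C_A\|U(t_0)\|_{\dot H^s}$, and $U$ depends continuously in $X^s$ on the data in $\dot H^s\cap\dot H^{s_c}$. If $I=\mathbb R$ and $U(t_0)\in\dot H^s$, then $U$ scatters in $\dot H^s$. The masses are conserved for $L^2$ data, and $H$ for $\dot H^1$ data.*

*Proof.* For (ii), split $I$ at points $t_j$ so that (4.1) applies to $\widetilde U$. On each piece, $D=U-\widetilde U$ must solve
$$D=S(t-t_j)\big(D(t_j)+e(t_j)\big)-e+2B(\widetilde U,D)+B(D,D),$$
with $B$ based at $t_j$. This is a contraction on a small ball, and iterating over $j$ gives (ii).

Local existence and the small-data bound are the case $\widetilde U=S(t)\phi$. Uniqueness follows from (4.1) on short intervals. If the $X$ norm is finite up to $T_+$, then $S(-t)U(t)$ has a limit, so a finite $T_+$ could be passed.

Part (iii) follows from (2.1), (4.1) and a continuity argument, after subdividing $I$ in the first case.

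For (iv), apply (4.1) on each piece with $m=\min(N^s,\Lambda N^{s_c})$. The $X_m$ norm is finite a priori, and we let $\Lambda\to\infty$. Continuity follows from (3.3) applied to $B(U_n+U,U_n-U)$. Scattering holds because functions in $V^2$ have limits. The conservation laws are direct computations for $H^3$ solutions [Hi, Proposition 7.1], and they pass to the limit. $\square$

For $d=2,3$, we have $[S(t)\phi]\to0$ as $|I|\to0$, uniformly on bounded sets of $H^1$. So an $H^1$ solution with $T_+<\infty$ satisfies $\|\nabla U(t)\|_2\to\infty$.

## 5. Ground states and the virial identity

**Lemma 5.1.** *For $d=2,3$ there is a radial $\Phi=(\varphi_1,\varphi_2,\varphi_3)\in H^1\setminus\{0\}$ such that*
$$(e^{i(\omega_1+\omega_2)t}\varphi_1,\ e^{i\omega_1t}\varphi_2,\ e^{i\omega_2t}\varphi_3)$$
*solves (1.1) and the following holds. For $d=2,3,4$ we have $H_*=\frac{d-2}{d+2}K_*$, and every symmetric triple satisfies*
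$$|\Pi|\le\frac2{d+2}\Big(\frac M{M_*}\Big)^{\frac{4-d}4}\Big(\frac K{K_*}\Big)^{\frac{d-2}4}K,\tag{5.1}$$
*where the mass factor is omitted if $d=4$.*

*Proof.* We have $|\Pi|\le\|\nabla w\|_2\|u\|_4\|v\|_4$.

For $d=4$, use the sharp Sobolev inequality $\|\nabla\mathcal W\|_2\|f\|_4^2\le\|\nabla f\|_2^2$, where $\|\nabla\mathcal W\|_2^2=32\pi^2/3$. The arithmetic–geometric mean inequality gives $|\Pi|\le H_*^{-1/2}(K/3)^{3/2}$, which is (5.1).

For $d=2,3$, the quotient $\Pi/(M^{(4-d)/4}K^{(d+2)/4})$ is bounded. Normalize a radial maximizing sequence by $M=K=1$. Its $u$- and $v$-components converge in $L^4$ along a subsequence, by the compact radial embedding. So the weak limit is a maximizer. Adjust its amplitude and scale so that $K=\frac{d+2}2\Pi$ and $M=\frac{4-d}2\Pi$. The Euler–Lagrange equation then says that $\Phi$ is a critical point of $H+M$ among radial triples. The gradient of $H+M$ at $\Phi$ is radial, so it vanishes. This is the standing wave equation, and the normalization gives (5.1). $\square$

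For $d=3$, after rescaling we may assume $M(U_0)=M_*$ in Theorem 1.2.

**Lemma 5.2.** *Let $d=3,4$, and assume $M\le M_*$ if $d=3$. Then $H\sim K$ on $\{K\le K_*\}$. Along a solution with $H<H_*$ we have $K\ne K_*$, and there is $c>0$ such that*
$$2K-(d+2)\Pi\ge cK\ \text{ if }K<K_*,\qquad 2K-(d+2)\Pi\le-cK\ \text{ if }K>K_*.$$

*Proof.* By (5.1), $H\ge K\big(1-\frac4{d+2}(K/K_*)^{(d-2)/4}\big)$. The right side has its strict maximum $H_*$ at $K_*$, so $K$ stays away from $K_*$. The first inequality now follows from (5.1). The second follows from the identity $2K-(d+2)\Pi=\frac{d-2}2(K_*H/H_*-K)$. $\square$

Let $b$ be a smooth real function whose derivatives of positive order are bounded. Put $J_b=\sum_f\operatorname{Im}\int\overline f\,\nabla b\cdot\nabla f$. Here $f$ runs over the scalar components of $U$, and $\sigma_f$ denotes the corresponding coefficient.

The system is Hamiltonian, so $J_b'=dH(U)[\nabla b\cdot\nabla U+\frac12(\Delta b)U]$. After integrating by parts, with $b_{jk}=\partial_j\partial_kb$,
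$$
\begin{aligned}J_b'={}&\sum_f\sigma_f\int\Big(2b_{jk}\,\partial_jf\,\partial_k\overline f-\tfrac12\Delta^2b\,|f|^2\Big)\\&-\operatorname{Re}\int\big(2b_{jk}\partial_jw_k+\Delta b\,\nabla\cdot w+\nabla\Delta b\cdot w\big)\,v\cdot\overline u .\end{aligned}\tag{5.2}
$$
Where $b=|x|^2/2$, the integrand is that of $2K-(d+2)\Pi$. Similarly,
$$\frac d{dt}\int b\,(|u|^2+|v|^2)=2\int\nabla b\cdot\operatorname{Im}(\alpha\overline u\nabla u+\beta\overline v\nabla v)\qquad(b\in C_c^\infty).\tag{5.3}$$
These identities are computed for $H^3$ solutions. By Proposition 4.1(iv) they extend to $H^1$ solutions, and to $\dot H^1$ solutions in $d=4$ when $b\in C_c^\infty$.

## 6. Minimal non-scattering solutions

For $d=2$, let $E=M$, $E_*=M_*$ and $\mathcal G=\{M<M_*\}\subset L^2$. For $d=3,4$, let $E=H$, $E_*=H_*$ and
$$\mathcal G=\{K<K_*,\ H<H_*,\text{ and }M\le M_*\text{ if }d=3\}.$$
The set $\mathcal G$ is invariant under the flow and bounded in $\dot H^{s_c}$. We give it the topology of $\dot H^{s_c}$, or of $\dot H^{1/2}\cap\dot H^1$ if $d=3$. In this section, rescaling means (1.2) if $d=2,4$ and the identity if $d=3$.

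By Proposition 4.1(iii), there are $\eta_0,L_0$ such that solutions in $\mathcal G$ satisfy
$$\sup_I\kappa(U)\le\eta_0\quad\Longrightarrow\quad\|U\|_{Z(I)}\le L_0.\tag{6.1}$$
Let $L(\ell)$ be the supremum of the $Z$ norms, over their lifespans, of solutions in $\mathcal G$ with $E\le\ell$. It is finite for small $\ell$. Put
$$\ell_*=\sup\{\ell<E_*:L(\ell)<\infty\}.$$
By Proposition 4.1, part (i) of Theorems 1.1–1.3 follows once $\ell_*=E_*$. **Until the end of Section 8 we assume $\ell_*<E_*$.**

**Lemma 6.1.** *Let $\phi_n\in\mathcal G$ satisfy $\limsup E(\phi_n)\le\ell_*$ and $\inf_n\kappa(\phi_n)>0$. Suppose the $Z$ norms of the corresponding solutions tend to infinity or are infinite. Then, after dyadic rescaling, a subsequence converges to some $\phi\in\mathcal G\setminus\{0\}$ with $E(\phi)\le\ell_*$.*

*Proof. Step 1: extraction of a bubble.* Choose $N_n,x_n$ with $|P_{N_n}\phi_n(x_n)|\gtrsim N_n$. If $d=3$, the $H^1$ bound forces $N_n\sim1$. Otherwise we rescale to $N_n=1$.

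The functions $P_{N_n}\phi_n$ are bounded in $L^2$ and uniformly Lipschitz. Their moduli are constant on a circle of radius $|x_n|$ through $x_n$. Hence $x_n$ is bounded, and along a subsequence $\phi_n\rightharpoonup\phi\neq0$. Put $r_n=\phi_n-\phi$.

The quadratic functionals $K$ and $M$ decouple asymptotically, whenever they are among the bounded quantities. For $d=3,4$, so does $\Pi$. Indeed, cross terms with one factor $r_n$ tend to zero by weak convergence. In those with two such factors, approximate the fixed factor by a test function and use that $r_n\to0$ in $L^2_{\rm loc}$. Thus
$$E(\phi_n)=E(\phi)+E(r_n)+o(1).$$
By Lemma 5.2 when $d=3,4$, we have $E(\phi)>0$ and $E(r_n)\ge0$, and $\phi,r_n\in\mathcal G$ for large $n$. If $E(r_n)\to0$, we are done.

Otherwise, along a subsequence, $E(\phi)$ and $E(r_n)$ are at most some $\ell<\ell_*$. The solutions $U$ and $W_n$ with data $\phi$ and $r_n$ are then global and bounded in $X(\mathbb R)$.

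*Step 2: $W_n$ tends weakly to zero.* Fix $N_0$. By Corollary 3.2, $P_{N_0}B(W_n,W_n)$ equals finitely many of its summands plus an error $O(\Gamma^{-\delta})$, uniformly in $n$. Each summand is uniformly Lipschitz in time with values in $L^2$. So $P_{N_0}W_n$ is equicontinuous.

Along a subsequence, therefore, $W_n(t)\rightharpoonup W(t)$ for all $t$, with $W\in X(\mathbb R)$. Each $P_NW_n$ converges boundedly and pointwise, so we can pass to the limit in every summand. Hence $W$ is a solution with $W(0)=0$, and $W=0$.

*Step 3: superposition.* We claim that $\|B(U,W_n)\|_{X(\mathbb R)}\to0$. For large $T$, the times $|t|>T$ contribute little, by (4.1).

On $[-T,T]$, approximate $U$ in $X$ by finitely many dyadic pieces and discard the terms with $N_{\max}>\Gamma N_{\min}$. Finitely many summands remain. Each is bounded by the $L^1L^2$ norm of a product of two functions, one fixed in $L^\infty L^2$ and the other tending to zero boundedly and pointwise. This proves the claim.

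Now $U+W_n$ satisfies the hypothesis of Proposition 4.1(ii) with data $\phi_n$ and $e=-2B(U,W_n)$. So the solutions with data $\phi_n$ are bounded in $Z$, a contradiction. $\square$

Let $\mathcal M$ be the set of $\phi\in\mathcal G$ with $E(\phi)\le\ell_*$ whose solution has infinite $Z$ norm both on $[0,T_+)$ and on $(T_-,0]$. It is invariant under the flow, rescaling, and the time reversal $U(t)\mapsto\overline{U(-t)}$. By stability it is closed.

For $d=2,4$ and $\phi\neq0$, define the frequency scale $\nu(\phi)$ by
$$\|e^{\nu^{-2}\Delta}\phi\|_{\dot H^{s_c}}=\tfrac12\|\phi\|_{\dot H^{s_c}}.$$
It is continuous and covariant under scaling. For $d=3$ put $\nu=1$.

**Proposition 6.2.** *The set $\mathcal M_1=\{\phi\in\mathcal M:\nu(\phi)=1\}$ is nonempty and compact.*

*Proof.* Take solutions with $E\le\ell_*+1/n$, each defined on three consecutive intervals on which its $Z$ norm is at least $n$. By (6.1), the middle interval contains a time where $\kappa>\eta_0$. Apply Lemma 6.1 at that time. By stability, the limit belongs to $\mathcal M$.

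By Lemma 6.1, compactness follows if $\inf_{\mathcal M}\kappa>0$. Suppose instead that $\phi_n\in\mathcal M$ and $\kappa(\phi_n)\to0$. By (6.1), there is a first time $b_n>0$ at which $\kappa(U_n(b_n))=\eta_0$, and $\|U_n\|_{Z([0,b_n])}\le L_0$.

Translate $b_n$ to $0$ and rescale as in Lemma 6.1. The new solutions $U_n'$ satisfy $U_n'(0)\to U'(0)\in\mathcal M$, and the old initial time becomes $-b_n'$. Choose $\tau$ in the backward lifespan with $\|U'\|_{Z([-\tau,0])}>L_0$. By stability, $U_n'\to U'$ in $X([-\tau,0])$, so $b_n'<\tau$ for large $n$. Therefore
$$\kappa(\phi_n)=\kappa(U_n'(-b_n'))\ge\min_{[-\tau,0]}\kappa(U')-o(1).$$
The minimum is positive, a contradiction. $\square$

By compactness and stability, there are $\tau,L>0$ such that
$$\|U\|_{X([-\tau,\tau])}\le L\quad\text{whenever }U(0)\in\mathcal M_1.\tag{6.2}$$

## 7. Proof of the scattering for $d=3,4$

We first find a solution in $\mathcal M$ with $\inf_{[0,T_+)}\nu(U(t))>0$. If a given solution does not have this property, choose $t_n$ with
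$$\nu_n:=\nu(U(t_n))=\min_{[0,t_n]}\nu(U)\to0.$$
Translate $t_n$ to $0$ and rescale, so that $U_n(0)\in\mathcal M_1$. Along a subsequence, $U_n\to U'$ on compact subintervals of the lifespan of $U'$. At time $-\nu_n^2t_n$ the scale of $U_n$ is $\nu(U(0))/\nu_n\to\infty$, so these times leave every such subinterval. Hence $\nu(U'(t))\ge1$ for $t\le0$, and we reverse time.

Suppose $T_+=\infty$. In (5.2), take $b=R^2b_0(x/R)$ with $b_0\in C_c^\infty$ and $b_0=|x|^2/2$ on $|x|\le1$. By Hardy's inequality $|J_b|\lesssim R^2$, and
$$|J_b'-2K+(d+2)\Pi|\lesssim\int_{|x|>R}\big(|\nabla U|^2+|x|^{-2}|U|^2+|U|^4\big)dx .$$
Since $\mathcal M_1$ is compact and $\nu\gtrsim1$, the right side tends to zero as $R\to\infty$, uniformly in $t\ge0$. By Lemma 5.2, $J_b'\ge c>0$ for large $R$. This contradicts the boundedness of $J_b$.

Suppose $T_+<\infty$. By (6.2), $d=4$ and $\nu(U(t))\to\infty$ as $t\to T_+$. So $U(t)\rightharpoonup0$ in $\dot H^1$, and $U(t)\to0$ in $L^2_{\rm loc}$. By (5.3),
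$$\int\chi(x/R)\,(|u(0)|^2+|v(0)|^2)\,dx\lesssim\int_0^{T_+}\|\nabla U\|_2\,\big\||x|^{-1}U\big\|_{L^2(|x|>R)}dt .$$
The right side tends to zero as $R\to\infty$, by dominated convergence. Thus $u(0)=v(0)=0$ and $U$ is a free wave, which is impossible in $\mathcal M$.

This proves Theorems 1.1(i) and 1.2(i). $\square$

## 8. Proof of the scattering for $d=2$

The elements of $\mathcal M$ are now only known to lie in $L^2$, so the virial identity is not available for them. We show that some of them have finite energy.

Let $\mathcal A=x\cdot\nabla+1$, so that $e^{s\mathcal A}f=e^sf(e^s\,\cdot)$. For $R\ge4$ put
$$\mathcal E_R=(1+\mathcal A/R)^{-1}=R\int_0^\infty e^{-Rs}e^{-s\mathcal A}ds .$$
This operator commutes with dilations and acts on gradients of $L^2$ functions. Define the scale-invariant norm
$$\|F\|_{\mathcal Y}=\|xF\|_{L^2}+\|F\|_{L^2\dot H^{-1}+L^{4/3}} .$$

**Lemma 8.1.** *Let $I$ be compact, $G\in C(I;L^2)\cap L^2(I;\dot H^1)$ and $\mathcal DG=F=F^++F^-$. Then*
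$$\|\mathcal E_R\nabla G\|_{L^2}^2\lesssim R\|G\|_{L^\infty L^2}^2+\|xF\|_{L^2}^2+\|F^+\|_{L^2\dot H^{-1}}^2+\|G\|_{L^4}\|F^-\|_{L^{4/3}} .$$

*Proof.* Let $A=-i\mathcal A$, which is self-adjoint. Put $f(y)=R\arctan(y/R)$ and $g(y)=f(y)/y$. Then
$$g(A)=\int k(s)e^{s\mathcal A}ds,\qquad k(s)=\frac R2\int_{|s|}^\infty e^{-Rr}\frac{dr}r,\qquad\int k(s)e^{|s|}ds\lesssim1 .$$
So $g(A)$ is bounded on $L^4$, and
$$\nabla g(A)=g(A-i)\nabla,\qquad\nabla f(A)=f(A-i)\nabla,\qquad g(A)x=x\,g(A-i).$$
In particular $f(A)$ is bounded on $H^1$, and
$$\frac d{dt}\langle f(A)G,G\rangle=2\big\langle-\operatorname{Im}f(A-i)\,\Sigma\nabla G,\nabla G\big\rangle+2\operatorname{Re}\langle f(A)G,F\rangle .$$
For real $y$,
$$-\operatorname{Im}f(y-i)=\int_0^1\operatorname{Re}f'(y-is)\,ds\sim\langle y/R\rangle^{-2}.$$
Hence the first term is $\gtrsim\|\mathcal E_R\nabla G\|_2^2$. Next,
$$if(A)G=x\cdot g(A-i)\nabla G+g(A)G,\qquad|g(y-i)|\lesssim\langle y/R\rangle^{-1}.$$
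So the second term is at most a constant times
$$\|\mathcal E_R\nabla G\|_2\big(\|xF\|_2+\|F^+\|_{\dot H^{-1}}\big)+\|G\|_4\|F^-\|_{4/3}.$$
Integrate in time and use $|f|\lesssim R$. $\square$

Put $\rho_\lambda=|x|+\lambda^{-1}$.

**Lemma 8.2.** *Radial triples satisfy $\||x|^{1/2}f\|_{L^4L^\infty}\lesssim\|f\|_{V^2}$. If $|G|$ is radial and $P$ is a smooth frequency cutoff at scale $\lambda$, then*
$$\|\rho_\lambda^{1/2}PG\|_\infty\lesssim\lambda^{1/2}\|G\|_2,\qquad\|PG\|_2\lesssim\lambda^{1/2}\||x|^{-1/2}G\|_1,\tag{8.1}$$
$$\|\rho_\lambda^{1/2}PG\|_2\lesssim\min\big\{\lambda^{1/2}\|G\|_1,\ \||x|^{1/2}G\|_2\big\}.\tag{8.2}$$

*Proof.* The first estimate is proved as in [KTV]. On radial triples, the kernel of $S(t)$ is expressed by the Bessel functions $J_0$ and $J_1$, which are $O(|z|^{-1/2})$. Hence
$$\||x|^{1/2}S(t)\phi\|_\infty\lesssim|t|^{-1/2}\||x|^{-1/2}\phi\|_1.$$
Apply the $TT^*$ argument and (V1).

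Let $k_\lambda=\lambda^2\langle\lambda x\rangle^{-10}$, so that $|PG|\lesssim k_\lambda*|G|$. Averaging over circles gives $\rho_\lambda\,(k_\lambda*h)\lesssim\lambda\|h\|_1$ for radial $h\ge0$. With $h=|G|^2$ this gives the first bound in (8.1), and the second is its dual. With $h=|G|$ it gives the first bound in (8.2). For the last bound, split $G$ at $|x|=1/\lambda$. Use the $L^1$ bound inside, and $\rho_\lambda(x)\lesssim\langle\lambda(x-y)\rangle\rho_\lambda(y)$ outside. $\square$

The nonlinearity is not in $\mathcal Y$, so we remove it by a normal form. Let $\mathcal N_\lambda$ be obtained by multiplying the bilinear symbols of $\mathcal N$ by $\psi((\xi,\eta)/\lambda)$. The resonance function is definite. Dividing by it yields symmetric real-bilinear operators $\Omega_\lambda$ with
$$\mathcal D\Omega_\lambda(f,g)=\mathcal N_\lambda(f,g)+\Omega_\lambda(\mathcal Df,g)+\Omega_\lambda(f,\mathcal Dg).$$
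The sum $\Omega=\sum_\lambda\Omega_\lambda$ is covariant under all scalings.

We write $T_\lambda$ for any rotation-equivariant bilinear operator with symbol $q(\xi/\lambda,\eta/\lambda)$, where $q$ lies in a bounded subset of $C_c^\infty(\mathbb R^4\setminus\{0\})$. Thus $\mathcal N_\lambda=\lambda T_\lambda$ and $\Omega_\lambda=\lambda^{-1}T_\lambda$. These operators have Schwartz kernels, so they obey Hölder's inequality with powers of $\rho_\lambda$ as weights. At least one input has frequency $\sim\lambda$.

Using the cutoff $\chi(16(\xi+\eta)/\lambda)$, split $T_\lambda=T_\lambda^++T_\lambda^-$. The output of $T_\lambda^+$ has frequency $\sim\lambda$, while both inputs of $T_\lambda^-$ have frequency $\sim\lambda$.

The term $\Omega(\mathcal DU,U)$ still loses derivatives, through high–high interactions inside $\mathcal DU$. We avoid this by averaging the inputs in time.

**Lemma 8.3.** *Let $U$ be an $H^3$ solution on a compact interval $J$ with $\|U\|_{X(J)}\le L$. There is $\Omega^J\in C(J;L^2)$ such that*
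$$\|\Omega^J\|_{L^\infty L^2}+\|\nabla\Omega^J\|_{L^2}+\|\mathcal N(U,U)-\mathcal D\Omega^J\|_{\mathcal Y}+|J|^{-1}\|\Omega(U,U)-\Omega^J\|_{\mathcal Y}\le C_L .$$

*Proof.* By scaling, take $J=[0,1]$. Extend $U$ to $t<0$ as a free wave. Choose $c_N\ge\|P_NU\|_{V^2}$ with $\sum c_N^2\lesssim1$ and $2^{-1/10}\le c_{2N}/c_N\le2^{1/10}$.

*Step 1: construction.* For each $\lambda$, put $\mu=\max(\lambda,1)$, $P=P_{\le2\lambda}$, and
$$U^\lambda(t)=\int_0^\infty\mu^2e^{-\mu^2s}S(s)PU(t-s)\,ds,\qquad Y_\lambda=\frac{\mu^2}\lambda(PU-U^\lambda).$$
Then $\mathcal DU^\lambda=\lambda Y_\lambda$. Define $\Omega^J=\sum_\lambda\Omega_\lambda(U^\lambda,U^\lambda)$.

Let $W,W'$ denote $PU$ or $U^\lambda$. Then $\|P_NW\|_{V^2}\lesssim c_N$, so (2.1), Bernstein's inequality and Lemma 8.2 give
$$\|W\|_{L^\infty L^2}+\|W\|_{L^4}+\|\rho_\lambda^{1/2}W\|_{L^4L^\infty}\lesssim1,\qquad\|\rho_\lambda^{1/2}W\|_{L^\infty}\lesssim\lambda^{1/2}c_\lambda.\tag{8.3}$$
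For the part of $W$ at frequency $\sim\lambda$, the first bound improves to $c_\lambda$. Hence $T=T_\lambda(W,W')$ satisfies
$$\|T\|_{L^2}+\||x|^{1/2}T\|_{L^4L^2}\lesssim c_\lambda,\qquad\|T\|_{L^\infty L^2}\lesssim\lambda c_\lambda^2,\qquad\|T\|_{L^\infty L^1}\lesssim1.\tag{8.4}$$
It follows that $\|\Omega^J\|_{L^\infty L^2}\lesssim1$ and $\|P_N\nabla\Omega^J\|_{L^2}\lesssim\sum_{\lambda\gtrsim N}(N/\lambda)c_\lambda\lesssim c_N$.

Next,
$$F_\lambda:=\mathcal N_\lambda(U,U)-\mathcal D\Omega_\lambda(U^\lambda,U^\lambda)=\frac\lambda{\mu^2}\mathcal N_\lambda(Y_\lambda,PU+U^\lambda)-2\lambda\Omega_\lambda(Y_\lambda,U^\lambda),$$
$$\Omega_\lambda(U,U)-\Omega_\lambda(U^\lambda,U^\lambda)=\frac\lambda{\mu^2}\Omega_\lambda(Y_\lambda,PU+U^\lambda).$$
Both expressions are finite sums of terms $T_\lambda(Y_\lambda,W)$. It remains to bound $\sum_\lambda T_\lambda(Y_\lambda,W)$ in $\mathcal Y$.

*Step 2: bounds for $Y_\lambda$.* By (V4),
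$$\|P_NY_\lambda\|_{L^2}\lesssim c_N\qquad(\lambda\ge1).\tag{8.5}$$
We claim that $Y_\lambda=Y_\lambda'+Y_\lambda''$, with $Y_\lambda'=0$ for $\lambda<1$, and
$$\|\rho_\lambda^{1/2}Y_\lambda'\|_{L^4L^2}\lesssim c_\lambda,\qquad\|\rho_\lambda^{1/2}Y_\lambda''\|_{L^2}\lesssim\lambda^{-1/2}.\tag{8.6}$$
Indeed,
$$Y_\lambda=\lambda^{-1}\sum_\Lambda\mathcal KP\mathcal N_\Lambda(U,U),\qquad\mathcal KG=\mu^2\int_0^te^{-\mu^2(t-s)}S(t-s)G(s)\,ds .$$
On frequencies $\lesssim\lambda$, the operator $S(t)$ has norm $\lesssim\langle\lambda^2t\rangle^C$ on $L^2(\rho_\lambda dx)$. So $\mathcal K$ is bounded in both norms of (8.6). We estimate the summands by (8.2) and (8.4).

Let $\Lambda<64\mu$. If $\lambda\ge1$, the summand contributes $(\Lambda/\lambda)c_\Lambda$ to the bound for $Y_\lambda'$. If $\lambda<1$, it contributes $\lambda^{-1/2}\Lambda$ to the bound for $Y_\lambda''$.

Let $\Lambda\ge64\mu$. Write
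$$P\mathcal N_\Lambda(U,U)=PF_\Lambda+\mathcal DG,\qquad G=P\Omega_\Lambda(U^\Lambda,U^\Lambda).$$
Only the terms $T_\Lambda^-(Y_\Lambda,W)$ survive in $PF_\Lambda$. By (8.5), their $L^2L^1$ norm is $\lesssim c_\Lambda^2$, so they contribute $\lambda^{-1/2}c_\Lambda^2$ to $Y_\lambda''$. Moreover,
$$\lambda^{-1}\mathcal K\mathcal DG=\frac{\mu^2}\lambda\Big(G-\mathcal KG-e^{-\mu^2t}S(t)G(0)\Big).$$
The last term contributes $\lambda^{-1/2}\mu/\Lambda$ to $Y_\lambda''$. The first two contribute $(\lambda/\Lambda)c_\Lambda$ to $Y_\lambda'$ if $\lambda\ge1$, and $\lambda^{-1/2}/\Lambda$ to $Y_\lambda''$ if $\lambda<1$. Summing in $\Lambda$ proves (8.6).

*Step 3: summation.* By (8.3) and (8.6), $\|\rho_\lambda T_\lambda^+(Y_\lambda,W)\|_{L^2}\lesssim c_\lambda$. These terms, and their products with $x$, have frequency $\sim\lambda$. So their sum $F^+$ satisfies
$$\|xF^+\|_{L^2}+\|F^+\|_{L^2\dot H^{-1}}\lesssim1.$$

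In $T_\lambda^-$ the factor $W$ has frequency $\sim\lambda$. Therefore $\|xT_\lambda^-(Y_\lambda',W)\|_{L^2}\lesssim c_\lambda^2$, which is summable. By (8.1),
$$\|P_N\big(xT_\lambda^-(Y_\lambda'',W)\big)\|_{L^2}\lesssim N^{1/2}\||x|^{1/2}T_\lambda^-(Y_\lambda'',W)\|_{L^2L^1}\lesssim(N/\lambda)^{1/2}c_\lambda ,$$
and the left side vanishes unless $N\lesssim\lambda$. Summing in $\lambda$ gives $c_N$, which is square summable.

Finally, $\|T_\lambda^-(Y_\lambda,W)\|_{L^{4/3}}\lesssim c_\lambda^2$ for $\lambda\ge1$, by (8.5). For $\lambda<1$ we have $\|Y_\lambda\|_{L^2}\lesssim1$ and $\|W\|_{L^4}\lesssim\lambda^{1/2}$, so this norm is $\lesssim\lambda^{1/2}$. Both bounds are summable. $\square$

**Proposition 8.4.** *Let $U$ be a solution on $[t_0,t_{n+1}]$, where $t_0<\dots<t_{n+1}$. Suppose that adjacent intervals $[t_k,t_{k+1}]$ have lengths comparable within a factor $L$, and that $\|U\|_X\le L$ on each of them. Then*
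$$\int_{t_1}^{t_n}\|\mathcal E_R\nabla U\|_2^2\,dt\le C_L(R+n).$$

*Proof.* By stability and lower semicontinuity, we may assume that $U$ is an $H^3$ solution. Let $J_k=[t_{k-1},t_{k+1}]$, and let $\zeta_k$ be the piecewise linear function supported in $J_k$ with $\zeta_k(t_k)=1$.

On $[t_1,t_n]$ we have $\sum_{k=1}^n\zeta_k=1$. So $G=U-\sum_k\zeta_k\Omega^{J_k}$ satisfies
$$\mathcal DG=\sum_k\zeta_k\big(\mathcal N(U,U)-\mathcal D\Omega^{J_k}\big)+\sum_k\zeta_k'\big(\Omega(U,U)-\Omega^{J_k}\big).$$
By Lemma 8.3, each summand is bounded in $\mathcal Y$, and the supports have bounded overlap. The same lemma and the Gagliardo–Nirenberg inequality give
$$\|G\|_{L^\infty L^2}\lesssim1,\qquad\|G\|_{L^4}^4+\|\nabla(U-G)\|_{L^2}^2\lesssim n.$$
Apply Lemma 8.1. $\square$

*Proof of Theorem 1.3(i).* Let $\tau$ be as in (6.2). For $\phi\in\mathcal M_1$ with solution $U$, let $\mathcal T\phi\in\mathcal M_1$ be the rescaling of $U(\tau)$. The map $\mathcal T$ is continuous. By the Krylov–Bogolyubov theorem it has an invariant probability measure $\mathfrak m$.

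Put $t_0=0$ and $t_{k+1}=t_k+\tau\,\nu(U(t_k))^{-2}$. By compactness, Proposition 8.4 applies with a constant independent of $\phi$. Define the lower semicontinuous functions
$$d_R(\phi)=\int_0^\tau\|\mathcal E_R\nabla U\|_2^2dt,\qquad d_\infty(\phi)=\int_0^\tau\|\nabla U\|_2^2dt .$$
By scale invariance, Proposition 8.4 reads
$$\sum_{k=1}^{n-1}d_R(\mathcal T^k\phi)\le C(R+n).$$
Integrate against $\mathfrak m$, divide by $n$, and let $n\to\infty$. This gives $\int d_R\,d\mathfrak m\le C$. Since $d_\infty\le\liminf_{R\to\infty}d_R$, Fatou's lemma yields $\int d_\infty\,d\mathfrak m\le C$.

By Fatou's lemma again, some $\phi\in\mathcal M_1$ satisfies
$$\liminf_{n\to\infty}\frac1n\int_0^{t_n}\|\nabla U\|_2^2\,dt=\liminf_{n\to\infty}\frac1n\sum_{k<n}d_\infty(\mathcal T^k\phi)<\infty .$$
By Proposition 4.1(iv), this $U$ is an $H^1$ solution. Since $M\le\ell_*<M_*$, (5.1) gives $K(U(t))\sim H(\phi)>0$. Hence $\liminf t_n/n<\infty$. On the other hand, compactness and scaling give
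$$\int_0^{t_n}\|U\|_4^4\,dt\ge cn.\tag{8.7}$$

We contradict this by a Morawetz estimate in the style of [OT, DM]. Choose a radial $b$ with
$$b=|x|^2/2\ \text{ on }|x|\le R,\qquad0\le\nabla^2b\le I,\qquad|\nabla^jb|\lesssim R^{2-j}\quad(1\le j\le4).\tag{8.8}$$
Let $\chi_R=\chi(2x/R)$. The solution is bounded in $H^1$, so the radial Sobolev inequality gives $|U|\lesssim R^{-1/2}$ on $|x|\ge R/2$. By (5.2), (5.1) and the Gagliardo–Nirenberg inequality,
$$J_b'\ge2K(\chi_RU)-4\Pi(\chi_RU)-CR^{-1/2}\ge c\|U\|_4^4-CR^{-1/2}.$$
Since $|J_b|\lesssim R$, we obtain $\int_0^{t_n}\|U\|_4^4\,dt\lesssim R+t_nR^{-1/2}$. Combine this with (8.7) along a subsequence on which $t_n\lesssim n$. Letting $n\to\infty$ and then $R\to\infty$ gives a contradiction. $\square$

## 9. Blow-up and the role of the symmetry

*Proof of part (ii) of Theorems 1.1–1.3.* Radial data give radial solutions, because the contraction argument preserves that class. We find $b$ with
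$$J_b'\le-c(1+J_b^2)\tag{9.1}$$
throughout the lifespan. Then $\arctan J_b$ decreases at rate at least $c$, so the lifespan has length at most $\pi/c$. The constants below may depend on the conserved quantities.

Let $d=3,4$. Lemma 5.2 and $K>K_*$ give $2K-(d+2)\Pi\le-c(1+K)$. Take $b$ as in (8.8). On $|x|\ge R$, the radial Sobolev inequality gives $|v|\lesssim R^{-(d-1)/2}K^{1/4}$. So (5.2) yields
$$J_b'\le-c(1+K)+CR^{-2}+CR^{-(d-1)/2}(1+K)^{3/4}\le-\tfrac c2(1+K)$$
for large $R$. Since $J_b^2\lesssim R^2K$, (9.1) follows.

Let $d=2$, so that $2K-4\Pi=2H<0$. Take $b=R^2\langle x/R\rangle$ and $h=|x|^2/(R^2+|x|^2)$. Then
$$\tfrac12hI\le I-\nabla^2b\le\tfrac32hI,\qquad|\nabla b|^2=R^2h,\qquad|\nabla\Delta b|\lesssim R^{-1}h^{1/2},\qquad|\Delta^2b|\lesssim R^{-2}.$$
Put $D^2=\int h|\nabla U|^2$, so that $J_b^2\lesssim R^2D^2$. The function $h$ is increasing in $r=|x|$, and $h^{1/2}\le r/R$. Hence
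$$h(r)|v(r)|^2\le2\int_r^\infty h\,|v|\,|\partial_rv|\,dr'\lesssim R^{-1}D.$$
By (5.2),
$$
\begin{aligned}J_b'&\le2H-cD^2+CR^{-2}+C\int\big(h|\nabla w|+R^{-1}h^{1/2}|w|\big)|u||v|\\&\le2H-cD^2+CR^{-2}+C(D+R^{-1})R^{-1/2}D^{1/2}.\end{aligned}
$$
For large $R$ this is at most $H-\frac c2D^2$, and (9.1) follows. $\square$

*Remark 9.1.* This proof uses only the conservation laws and (5.2). They hold for every solution in $C(I;H^s)$ with $s>d/2+1$. If $d\ge3$ and $H<0$, then
$$2K-(d+2)\Pi=\tfrac{d+2}2H-\tfrac{d-2}2K\le-c(1+K).$$
Thus, for all $d\ge2$ and all $\alpha,\beta,\gamma>0$, every such radial solution with negative energy has a bounded lifespan.

*Proof of Theorem 1.4.* We use the action functional of traveling waves; compare [FHI, HI]. With $e=|1/\alpha-1/\beta-1/\gamma|$, put
$$\mathcal S=H-\operatorname{Im}\int\overline U\cdot\partial_1U+\Big(\frac1{4\beta}+e\Big)M_1+\Big(\frac1{4\gamma}+e\Big)M_2 .$$
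This quantity is conserved. Its quadratic part is nonnegative, because $\sigma|\xi|^2-\xi_1+\frac1{4\sigma}\ge0$ for $\sigma>0$. Hence $2\Pi(U(t))\ge-\mathcal S(U_0)$.

Let $\theta=0$ and $(k_1,k_2,k_3)=(\frac1{2\alpha},\frac1{2\beta},\frac1{2\gamma})$, so that $k_1=k_2+k_3$. For $0\le\varphi\in C_c^\infty\setminus\{0\}$ and $A,\epsilon>0$, take
$$U_0=A\epsilon^2\varphi(\epsilon x)\,\big(e^{ik_1x_1}e_1,\ e^{ik_2x_1}e_1,\ -ie^{ik_3x_1}e_1\big).$$
A direct computation gives
$$\mathcal S(U_0)=\epsilon^{6-d}\Big(A^2(\alpha+\beta+\gamma)\|\nabla\varphi\|_2^2-2A^3k_3\int\varphi^3\Big).$$
Fix $A$ so large that this is negative. Since $\|U_0\|_{H^1}\lesssim A\epsilon^{2-d/2}$, the data are as small as we like for small $\epsilon$. The inequality $\mathcal S(U_0)<0$ persists for nearby coefficients, so $\inf_t\Pi(U(t))>0$.

A solution that is bounded in $H^1$ and scatters in $L^2$ tends to zero in $L^4$. It would then satisfy $\Pi(U(t))\to0$, which is impossible. $\square$
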